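\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Mass}{\operatorname{Mass}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LT}{L_{\mathrm T}}
\newcommand{\nm}[1]{\lVert#1\rVert}

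\title[Icosian lattices of rank five]{The Unimodular Icosian Lattices\\
of Rank Five and Their Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive definite unimodular Hermitian lattices of rank~$5$
over the icosian ring.  There are ten classes.  Six are indecomposable and
give extremal even unimodular lattices of dimension~$40$.  We construct
them, list their roots, and compute the orders of their automorphism groups.
Completeness follows from the mass formula, without machine computation.

Rank~$5$ is the exact limit of a classification by roots.  Root systems
separate the classes of rank~$n$ if and only if $n\le5$, and a lattice
without roots exists if and only if $n\ge6$.  One of the rank-$5$ lattices,
glued to the icosian Leech lattice along a root complement, yields an
extremal lattice of rank~$7$.  In rank~$8$ there are more than $10^{16}$
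extremal classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{From the icosian Leech lattice to rank five}

This paper carries the classification of unimodular icosian lattices
through the whole range in which it resembles Niemeier's classification
over~$\Z$.

Put $K=\Q(\sqrt5)$, $\tau=(1+\sqrt5)/2$, and $\cO=\Z[\tau]$.  Let $\cI$ be
the icosian maximal order in the Hamilton quaternion algebra~$D$ over~$K$,
and let $\cI^1\cong\SL_2(5)$ be its norm-one group.  Write $\cG_n$ for the
genus of positive definite unimodular Hermitian right $\cI$-lattices of
rank~$n$, and $\Aut(L)$ for the group of $\cI$-linear isometries of~$L$.

Tits \cite{Tits} found a lattice $\LT\in\cG_3$ with automorphism group
$2.J_2$ whose trace lattice is the Leech lattice.  Coulangeon
\cite{Cou95} used neighbors to treat the dimensions up to~$32$, that is,
the ranks $n\le4$; see also \cite{Kirschmer}.  Recently H\"ohn \cite{Hoehn}
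proved $\cG_3=\{[\cI^3],\,[\LT]\}$ anew, by playing an upper bound for
$|\Aut(\LT)|$ against the mass of the genus.  In rank~$5$ we know only of
individual examples \cite{Cou94,NebeGolden}.

A lattice is \emph{reduced} if it has no vector of norm~$1$.  A \emph{root}
is a vector~$x$ of norm~$2$, and its \emph{root line} is the orbit $x\cI^1$.
Let $r_L(a)$ count the vectors of norm~$a$, so that $\rho(L)=r_L(2)/120$
counts the root lines.

\begin{theorem}[classification in rank $5$]\label{thm:main}
The genus $\cG_5$ has exactly ten classes.  Four are decomposable:
$\cI^5$, $\cI^2\perp\LT$, and $\cI\perp M$ for the two reduced classes
$M\in\cG_4$.  The other six are reduced, with the following invariants.
\[
\begin{array}{c|l|r|r|r}
 L&\text{construction}&\rho(L)&r_L(2+\tau)/120&|\Aut(L)|\\ \hline
 L_{25}&\text{gluing of ranks $2$ and $3$}&25&280&230\,400\\
 L_{30}&\text{neighbor of $\cI^5$ at $3$}&30&270&38\,880\\
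 L_{45}&\text{overlattice of $A_5\otimes\cI$}&45&240&103\,680\\
 L_{50}&\text{neighbor of $\cI^5$ at $\sqrt5$}&50&230&300\,000\\
 L_{85}&\text{neighbor of $\cI^5$ at $2$}&85&160&2\,949\,120\\
 L_{165}&\text{overlattice of $A_5\otimes\cI$}&165&0&27\,371\,520
\end{array}
\]
The class numbers of $\cG_1,\ldots,\cG_5$ are thus $1$, $1$, $2$, $4$,
and~$10$.
\end{theorem}

The lattices are built in Propositions~\ref{prop:neighbors},
\ref{prop:25}, and~\ref{prop:A5}, and the proof is completed in
Section~\ref{sec:saturation}.

\subsection*{The range of the root system}

As in Niemeier's list \cite[Chs.~16 and~18]{CS}, each of the ten lattices
is recognized by its roots.  Unlike that list, this one has no rootless
member.  Both features end here.

\begin{theorem}[the threshold]\label{thm:threshold}
For $n\ge1$ the following are equivalent.
\begin{enumerate}
\item $n\le5$.
\item Every lattice in $\cG_n$ has a root.
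\item The roots of every lattice in $\cG_n$ span $D^n$.
\item Lattices in $\cG_n$ with isometric sets of roots are isometric.
\item Every lattice in $\cG_n$ is isometric to its Galois conjugate.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:saturation} and~\ref{sec:beyond}.

\subsection*{Extremal and golden lattices}

The trace lattice of $L\in\cG_n$ is even unimodular of dimension~$8n$, so
its minimum is at most $2+2\lfloor n/3\rfloor$.  We call $L$
\emph{extremal} if equality holds.  Nebe has given examples in ranks~$6$
and~$8$ \cite{NebeCyclo,NebeGolden}.

\begin{theorem}[extremal classes]\label{thm:extremal}
Extremal lattices exist in $\cG_n$ for every $n\le8$.  For $n=1,\ldots,5$
they form $1$, $1$, $1$, $2$, and $6$ classes.  For $n=8$ they form more
than $10^{16}$ classes.
\end{theorem}

This is proved in Section~\ref{sec:beyond}.  The results bear on the golden
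lattices of \cite{NebeGolden}.  Nebe asks there whether one exists in
$\cO$-rank~$20$.  It would have no vector of norm~$2$, so by
Theorem~\ref{thm:main} it cannot be icosian.  Our extremal lattice of
rank~$7$ is golden of $\cO$-rank~$28$, a rank for which that paper lists no
example.

\subsection*{Inputs and contributions}

The classification uses the Hashimoto--Shimura mass formula, Gundlach's
ring of Hilbert modular forms, and the known result in rank~$3$.
Section~\ref{sec:beyond} adds the Siegel--Weil formula and, for the case
$n=6$ of Theorem~\ref{thm:extremal} only, Nebe's lattice $P_{48n}$.

Closing a classification by upper bounds on automorphism groups is the
strategy of \cite{Hoehn}.  Neighbors go back to Kneser \cite{Kneser}, and
their use over~$\cI$ at the primes above $2$ and~$5$ is Coulangeon's.  A
lattice with the shell counts of $L_{165}$ appears in \cite{NebeGolden}.
We therefore claim no novelty for $L_{50}$, $L_{85}$, and $L_{165}$ as
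individual lattices.  The gluing in Section~\ref{sec:beyond} is in the
spirit of Quebbemann \cite{Quebbemann}, and the averaging argument there is
that of Conway and Thompson \cite[Ch.~II]{MH}.  The contributions of this
paper are the complete list in rank~$5$ with its roots and group orders, the
threshold theorem, the construction in rank~$7$, and the count in rank~$8$.
We do not classify~$\cG_6$.

\section{The genus and its mass}

\subsection{Norms}

We follow the conventions of \cite[\S2]{Hoehn}.  The Hermitian form is
$h(x,y)=\sum\overline{x_i}y_i$ unless another is specified, $N(x)=h(x,x)$,
and $L^\#$ is the dual of~$L$.  One-sided ideals of~$\cI$ are principal.
Reduction modulo~$2$ maps $\cI^1$ onto $\SL_2(4)$ with kernel $\{\pm1\}$.
Since $\cI$ is self-dual for the reduced trace, a lattice is integral as
soon as its norms lie in~$\cO$.  The automorphism $a\mapsto a'$ of~$K$
extends to an automorphism~$\gamma$ of~$D$ preserving~$\cI$.  Applied to
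each coordinate, it defines the \emph{Galois conjugate} of a lattice.

Let $\cO^+$ be the set of totally positive integers.  Put $\alpha=2+\tau$,
$\Tr a=a+a'$, and $\nm a=\sqrt{aa'}$ for totally positive~$a$.  The next
lemma will be used without further reference.

\begin{lemma}[small norms]
One has $\nm{a+b}\ge\nm a+\nm b$.  A sum of $k$ elements of $\cO^+$ has
$\nm{\cdot}\ge k$ and trace at least~$2k$, and its trace is $2k$ only if
every summand is~$1$.  The elements of $\cO^+$ of trace at most~$4$ are
$1$, $\tau^{\pm2}$, and~$2$.  Those with $\nm a<3$ are $\tau^{2k}$,
$2\tau^{2k}$, and $\alpha\tau^{2k}$.
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz, and $\Tr a\ge2\nm a\ge2$ on
$\cO^+$.  The elements of trace~$t$ are $(t+s\sqrt5)/2$ with
$s\equiv t\pmod2$ and $|s|\sqrt5<t$.  The ideals of norm less than~$9$ are
$(1)$, $(2)$, and~$(\alpha)$, and the totally positive units are
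the~$\tau^{2k}$.
\end{proof}

The trace lattice of~$L$ carries the form $\Tr(\alpha^{-1}\trd h(x,y))$, in
which a vector with $N(x)=k+l\tau$ has norm~$2k$.  The computation of
\cite[\S4.3]{Hoehn} does not depend on the rank.  It shows that the trace
lattice has minimum at least~$4$ exactly when $L$ is reduced, and that its
vectors of norm~$4$ are then those with
\begin{equation}\label{eq:trace4}
 N(x)\in\{2,\,\alpha,\,2\tau^2\}.
\end{equation}

\subsection{Overlattices and automorphisms}\label{sec:morita}

Let $p\in\cO^+$ be a prime with residue field $\F_q$, so that
$\cI/p\cI\cong M_2(\F_q)$.  By Morita equivalence, a right module over this
ring consists of the pairs of vectors, or \emph{columns}, in an
$\F_q$-space~$V$.  A Hermitian form with norms in~$\F_q$ corresponds to an
alternating form on~$V$, the norm of an element being the pairing of its two
columns.

Suppose that $R$ is integral and $pR^\#\subset R$.  Then $R^\#/R$, with the
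form~$ph$, gives a symplectic space whose Lagrangians correspond to the
unimodular overlattices of~$R$.  If moreover $|R^\#/R|=q^4$, we say that $R$
has \emph{determinant}~$p$.  In that case the space is a plane, and there
are $q+1$ unimodular overlattices, any two of which meet in~$R$.

If $M_1$ and $M_2$ have determinant~$2$, the graph of an isometry between
their planes defines a unimodular overlattice $M_1*M_2$ of $M_1\perp M_2$.
Its vectors outside $M_1\perp M_2$ have both components nonzero.  Let
$\Aut_0(M)$ be the kernel of the action of $\Aut(M)$ on $M^\#/M$.  An
automorphism of $M_1*M_2$ which is trivial on~$M_1$ lies in $\Aut_0(M_2)$.
Hence the stabilizer of~$M_1$ in $\Aut(M_1*M_2)$ has order at most
\begin{equation}\label{eq:glue}
 |\Aut(M_1)|\,|\Aut_0(M_2)|.
\end{equation}

\begin{lemma}[root chains]\label{lem:chain}
Let $r_1,\ldots,r_n$ be roots of~$L$ which form a $D$-basis, have inner
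products in~$K$, and have a connected nonorthogonality graph.  Let $k_i$ be
the number of root lines $x\cI^1$ with $\nrd h(r_j,x)=\nrd h(r_j,r_i)$ for
all $j<i$.  Let $s$ be the number of $u\in\cI^1$ for which
$\sum r_jc_j\mapsto\sum r_juc_j$ preserves~$L$.  Then
$|\Aut(L)|\le s\,k_1\cdots k_n$.
\end{lemma}

\begin{proof}
Under the stabilizer of the first $i-1$ root lines, the orbit of $r_i\cI^1$
has size at most~$k_i$.  An element fixing all $n$ lines sends $r_j$ to
$r_ju_j$ with $u_j\in\cI^1$.  If $h(r_i,r_j)\ne0$, this inner product is
central and therefore $u_i=u_j$.
\end{proof}

\subsection{The reduced mass}

The mass formula \cite{GHY}, normalized as in \cite[\S3.1]{Hoehn}, is
\[
 \Mass_n=\sum_{[L]\in\cG_n}\frac1{|\Aut(L)|}
 =4^{-n}\prod_{j=1}^n\zeta_K(1-2j).
\]
For $j=1,\ldots,5$ the zeta values are $\frac1{30}$, $\frac1{60}$,
$\frac{67}{630}$, $\frac{361}{120}$, and $\frac{412751}{1650}$.  Thus
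\[
 \Mass_4=\frac{24\,187}{34\,836\,480\,000},\qquad
 \Mass_5=\frac{9\,983\,208\,437}{229\,920\,768\,000\,000}.
\]
A vector of norm~$1$ generates an orthogonal summand.  Hence every
unimodular lattice is uniquely $\cI^k\perp M$ with $M$ reduced, and its
automorphism group is $(\cI^1\wr S_k)\times\Aut(M)$.  If $\mu_n$ is the mass
of the reduced classes and $\mu_0=1$, it follows that
$\Mass_n=\sum_k\mu_{n-k}/(120^kk!)$.  Solving gives $\mu_1=\mu_2=0$ and
\begin{equation}\label{eq:mu}
 \mu_3=\frac1{1\,209\,600},\qquad
 \mu_4=\frac{19}{27\,648\,000},\qquad
 \boxed{\mu_5=\frac{7\,922\,131}{182\,476\,800\,000}.}
\end{equation}
The only reduced class of rank~$3$ is $\LT$, and $\rho(\LT)=315$
\cite[Theorems~1.1 and~1.2]{Hoehn}.  Since $r_{\cI}(2)=600$, we also have
\begin{equation}\label{eq:rho}
 \rho(\cI^k\perp M)=5k+60k(k-1)+\rho(M)\qquad(M\text{ reduced}).
\end{equation}

\section{Three neighbors of the split lattice}\label{sec:neighbors}

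Let $\zeta\in\cI^1$ have order $m\in\{3,4,5\}$, with $\trd\zeta=-\tau$ if
$m=5$.  Put $\pi=1-\zeta$, $p=\nrd\pi$, and $P=\pi\cI=\overline\pi\cI$.
Modulo~$p$, the ideal~$P$ consists of the matrices with columns in a fixed
line.  Define
\[
 B=\{u\in\cI^1:uP=P\},\qquad T=\{u\in\cI^1:u-1\in P\}.
\]
Thus $B$ is the stabilizer of that line, and $T$ consists of the elements
of~$B$ with unipotent reduction.  We obtain
\[
\begin{array}{c|cccc}
 m&p&q&|B|&|T|\\ \hline
 3&3&9&12&3\\
 4&2&4&24&8\\
 5&\alpha&5&20&5.
\end{array}
\]
For $q=4$ and $5$ this holds because $\cI^1$ maps onto $\SL_2(q)$.  For
$q=9$ reduction is injective, so $T=\langle\zeta\rangle$.  Then $B$ lies in
the normalizer of~$T$, of order~$12$, and has index at most $q+1=10$.  In
particular, $\cI^1$ is transitive on the ten right ideals of norm~$3$.

For $n\ge2$ let
\[
 R_n(P)=\Bigl\{x\in\cI^n:\sum x_i\in P\Bigr\}.
\]
This lattice is reduced.  Its root lines are represented by $e_i-e_jt$ with
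$i<j$ and $t\in T$, together with the $e_i\pi$ if $m=4$.  These roots
generate it, since $(e_1-e_2\zeta)-(e_1-e_2)=e_2\pi$.  Pairing with the
generators gives
\[
 R_n(P)^\#=\{\overline\pi^{-1}z:z\in\cI^n,\ z_i\equiv z_j\bmod P\},
\]
so $R_n(P)$ has determinant~$p$.  We call its $q$ unimodular overlattices
other than~$\cI^n$ the \emph{neighbors}.  If $x=\overline\pi^{-1}z$ lies in
$R_n(P)^\#\setminus\cI^n$, then no $z_i$ lies in~$P$, and
\begin{equation}\label{eq:outside}
 pN(x)=\sum_i\nrd z_i,\qquad \nm{N(x)}\ge n/\sqrt q.
\end{equation}
A matrix $\diag(u_i)$ with $u_i\in\cI^1$ preserves $R_n(P)$ exactly when
$u_1\in B$ and every $u_i\in Tu_1$.  The stabilizer of $R_n(P)$ in
$\Aut(\cI^n)$ therefore has order
\begin{equation}\label{eq:monomial}
 n!\,|B|\,|T|^{n-1}.
\end{equation}
If $n>\sqrt q$, then by \eqref{eq:outside} the norm-$1$ vectors of the dual
generate~$\cI^n$, so \eqref{eq:monomial} is the order of $\Aut(R_n(P))$.

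\begin{lemma}[no additional roots]\label{lem:noextra}
For each $m$, some neighbor in rank~$5$ is reduced and has the same roots
as $R_5(P)$.
\end{lemma}

\begin{proof}
By \eqref{eq:outside} all neighbors are reduced, and for $m=4$ and~$5$ none
has an additional root.  Let $m=3$, and let $\overline\pi^{-1}z$ be a root
in $R_5(P)^\#\setminus\cI^5$.  Then $\sum\Tr\nrd z_i=12$, so some $z_j$ lies
in~$\cI^1$.  Multiplying on the right, we may take $z_j=1$, and then every
$z_i\equiv1\pmod P$.

Suppose that $w\equiv1\pmod P$ and $w\notin\langle\zeta\rangle$.  The three
elements $w-\zeta^k$ are nonzero and lie in~$P$.  Their reduced norms lie in
$3\cO^+$ and have sum $3\nrd w+3$.  Hence $\Tr\nrd w\ge4$, and equality
forces $\nrd w=2$ and $\trd(\overline w\zeta^k)=0$ for all~$k$.  It follows
that exactly one coordinate~$w$ of~$z$ lies outside $\langle\zeta\rangle$,
and that equality holds for it.

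Choose $\nu\in\cI^1$ inverting~$\zeta$.  The orthogonal complement of
$K(\zeta)$ in~$D$ is $\nu K(\zeta)$, so $\nu^{-1}w$ is an element of
relative norm~$2$ in $\cO[\zeta]$, the ring of integers of $K(\zeta)$.  It
generates one of at most two ideals.  Each has at most six generators of
relative norm~$2$, because the centralizer of~$\zeta$ in~$\cI^1$ has
order~$6$.  As $w$ and $-w$ are not both congruent to~$1$, there are at most
six values of~$w$.  Altogether there are at most $5\cdot3^3\cdot6=810$
additional root lines.

The reflection $v\mapsto v-r\,h(r,v)$ in a root~$r$ of $R_5(P)$ preserves
each neighbor.  These reflections generate a group containing $S_5$ and all
$\diag(\zeta^{a_i})$ with $\sum a_i\equiv0\pmod3$.  A neighbor with one
additional root line therefore has at least $5\cdot3^3=135$.  Distinct
neighbors share no such line, so at least three of the nine have none.
\end{proof}

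\begin{proposition}[the monomial classes]\label{prop:neighbors}
There are reduced lattices $L_{30}$, $L_{85}$, and $L_{50}$ in~$\cG_5$ with
$30$, $85$, and $50$ root lines and with at most $38\,880$, $2\,949\,120$,
and $300\,000$ automorphisms, respectively.
\end{proposition}

\begin{proof}
Take $L$ from Lemma~\ref{lem:noextra} for $m=3$, $4$, and~$5$.  The root
counts are those of $R_5(P)$, and $\Aut(L)$ is the stabilizer of~$L$ in
$\Aut(R_5(P))$.  For $x=\overline\pi^{-1}z\in L\setminus R_5(P)$, the
identity $\zeta-1=\zeta\overline\pi$ gives
\[
 \diag(\zeta,1,1,1,1)\,x-x=e_1\zeta z_1\in\cI^5\setminus R_5(P).
\]
Thus $\diag(\zeta,1,1,1,1)$ moves~$L$.  For $m=4$, every element of
order~$4$ in the quaternion group~$T$ can serve as~$\zeta$ for the same
ideal~$P$.  In all three cases the orbit of~$L$ under~$T$, acting on the
first coordinate, has at least $m$ elements.  Hence
$|\Aut(L)|\le5!\,|B|\,|T|^4/m$.
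\end{proof}

From now on $R_n$ means $R_n(P)$ for $m=4$.  The group $\Aut(R_2)$ permutes
five unimodular overlattices, so \eqref{eq:outside} and \eqref{eq:monomial}
give
\begin{equation}\label{eq:R23}
\begin{gathered}
 \rho(R_2)=10,\quad |\Aut(R_2)|\le5\cdot384=1920,\quad
 \rho(R_3)=27,\quad |\Aut(R_3)|=9216,\\
 \nm{2N(x)}\ge2\qquad(0\ne x\in R_n^\#).
\end{gathered}
\end{equation}

\section{Gluing with the icosahedral root lattice}

Give $D^3$ the form $\frac12\sum\overline{x_i}y_i$, and let
\[
 H=2\cI^3+(\tau,1,\tau^{-1})\,\cI.
\]
This is the root lattice of type $H_3$ tensored with~$\cI$.  Its dual is
\[
 H^\#=\{y\in\cI^3:\tau y_1+y_2+\tau^{-1}y_3\in2\cI\},
\]
so $H^\#/H\cong\cI/2\cI$ and $H$ has determinant~$2$.

\begin{lemma}[the lattice $H$]\label{lem:H}
Every nonzero $y\in H^\#$ satisfies $\nm{2N(y)}>2$.  The lattice~$H$ has
$15$ root lines, represented by the cyclic shifts of $(2,0,0)$ and
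$(\tau,\pm1,\pm\tau^{-1})$.  Moreover $|\Aut(H)|\le7200$ and
$|\Aut_0(H)|\le120$.
\end{lemma}

\begin{proof}
If the first assertion fails, we may scale by a power of~$\tau$ so that
$\sum\nrd y_i$ is $1$ or~$2$.  A single nonzero coordinate would lie
in~$2\cI$, which is impossible.  Two nonzero coordinates would be elements
$u$, $v\in\cI^1$ with $\tau^ku\equiv v\pmod2$ and $k\in\{1,2\}$.  This
contradicts $\tau^{2k}\not\equiv1\pmod2$.

A root outside $2\cI^3$ has three nonzero coordinates whose reduced norms
have sum~$4$.  Up to order they are $(1,1,2)$ or $(\tau^2,1,\tau^{-2})$.
Modulo~$2$ they form a multiple of $(\tau^2,1,\tau^{-2})$.  Since $H$ is
invariant under cyclic shifts, the root is a shift of
$(\tau u_1,u_2,\tau^{-1}u_3)$ with $u_i\in\cI^1$ congruent modulo~$2$.
Hence $u_i=\pm u_1$.

Lemma~\ref{lem:chain}, applied to $(2,0,0)$, $(\tau,1,\tau^{-1})$,
$(0,2,0)$, gives $|\Aut(H)|\le120\cdot15\cdot4\cdot1$.  Left multiplication
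by $\cI^1$ induces a group of order~$60$ on $H^\#/H$, which gives the last
bound.
\end{proof}

\begin{proposition}[the reducible root system]\label{prop:25}
The lattice $L_{25}=R_2*H$ is reduced, has $25$ root lines, and has at most
$230\,400$ automorphisms.
\end{proposition}

\begin{proof}
By \eqref{eq:R23} and Lemma~\ref{lem:H}, a vector~$v$ outside $R_2\perp H$
has $\nm{2N(v)}>4$.  So the lattice is reduced and its roots lie in the two
summands.  Their nonorthogonality graph has two components, with $10$ and
$15$ lines.  Every automorphism therefore preserves~$R_2$, and
\eqref{eq:glue} gives the bound $1920\cdot120$.
\end{proof}

The same pieces give a short proof of Coulangeon's result in rank~$4$.

\begin{proposition}[rank $4$]\label{prop:rank4}
There are exactly two reduced classes in~$\cG_4$, each with $180$ root
lines.  Every root line is orthogonal to $15$ others in the first class and
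to $27$ others in the second.
\end{proposition}

\begin{proof}
The level-one Hilbert modular forms of weight~$8$ form a space of
dimension~$2$ \cite{Gundlach}.  Comparing the coefficients at $0$ and~$1$
shows that a reduced $L\in\cG_4$ has theta series
$(4\Theta_{\cI\perp\LT}-\Theta_{\cI^4})/3$.  By \eqref{eq:rho},
$\rho(L)=(4\cdot320-740)/3=180$.  The pairs consisting of such a lattice and
a root line therefore have mass
\[
 180\,\mu_4=\frac1{14\,400}+\frac1{18\,432}.
\]
Let $A$ be the rank-$1$ lattice generated by a root, so that
$\Aut_0(A)=\{\pm1\}$.  The lattices $H*A$ and $R_3*A$ are reduced, because a
vector with two nonzero components has $\nm{2N}\ge3$.  Mark the root line
of~$A$ in each.  The two pairs are inequivalent, since
$\rho(H)\ne\rho(R_3)$.  By \eqref{eq:glue} they have at most $14\,400$ and
$18\,432$ automorphisms, so they exhaust the mass of pairs.  The two
lattices are not isometric, since $\mu_4$ is not the reciprocal of an
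integer.  Each has a single orbit of root lines.
\end{proof}

\section{Two overlattices of \texorpdfstring{$A_5\otimes\cI$}{A5}}

For $x\in\cI^6$ put $\sigma(x)=\sum x_i$ and
$\widehat x=x-\frac16(1,\ldots,1)\,\sigma(x)$.  Then
\begin{equation}\label{eq:A5norm}
 N(\widehat x)=\sum_i\nrd x_i-\frac16\nrd\sigma(x)
 =\frac16\sum_{i<j}\nrd(x_i-x_j).
\end{equation}
The vectors $\widehat x$ form the dual of
$A_5\otimes\cI=\{x:\sigma(x)=0\}$, and $\sigma$ identifies the quotient with
$\cI/6\cI$.  For a right ideal~$J$ of reduced norm~$6$, define
\[
 L_J=\{\widehat x:\sigma(x)\in J\}.
\]
This lattice is integral by \eqref{eq:A5norm}.  It is unimodular because
$|J/6\cI|^2=|\cI/6\cI|$.

There are $5\cdot10$ ideals $J=P_2\cap P_3$, where $P_2$ and $P_3$ have
norms $2$ and~$3$.  By Section~\ref{sec:neighbors}, $\cI^1$ is transitive on
the~$P_3$, with stabilizer of order~$12$.  This stabilizer maps onto a
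subgroup $S_3$ of $\SL_2(4)$, which has orbits of sizes $2$ and~$3$ on
the~$P_2$.  The ideals~$J$ thus form two orbits, of sizes $20$ and~$30$,
with stabilizers of orders $6$ and~$4$.  Write $L_{165}$ and $L_{45}$ for
the corresponding lattices.

\begin{lemma}[the roots of $L_J$]\label{lem:A5roots}
Both lattices are reduced.  Up to permutations of the coordinates, their
roots are the $\widehat x\in L_J$ of the following shapes.
\[
\begin{array}{c|cc}
 x&\text{lines in }L_{45}&\text{lines in }L_{165}\\ \hline
 (u,-u,0,0,0,0)&15&15\\
 (0,0,u,u,v,v)&30&30\\
 (0,0,0,u,v,w)&0&120
\end{array}
\]
Here $u$, $v$, $w$ and the differences $u-v$, $u-w$, $v-w$ lie in~$\cI^1$.
\end{lemma}

\begin{proof}
We must solve $\sum_{i<j}\nrd(x_i-x_j)\in\{6,12\}$.  Partition the indices
into blocks on which $x$ is constant.  Two blocks are impossible, since
none of $5$, $8$, $9$ divides~$12$.  With three or more blocks there are at
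least nine nonzero terms, so the sum is~$12$.  There are then at most twelve
nonzero terms, which leaves four partitions.

For $(4,1,1)$, take $x=(a,b,0,0,0,0)$.  Then
$4\nrd a+4\nrd b+\nrd(a-b)=12$.  After division by~$4$ all three terms
equal~$1$, so $b=-a\in\cI^1$.

For $(3,2,1)$ the equation reads $6c_1+3c_2+2c_3=12$ with $c_i\in\cO^+$.
Then $2\mid c_2$ and $3\mid c_3$.  This writes $2$ as a sum of three
elements of~$\cO^+$, which is impossible.

For the other two partitions there are twelve nonzero terms, all equal
to~$1$.  For $(2,2,2)$, normalize $x=(0,0,1,1,v,v)$.  The condition
$2(1+v)\in J$ says that $-v$ is one of the two nontrivial elements of the
group~$T$ belonging to~$P_3$.  Each of the $15$ partitions into pairs thus
gives two lines.

For $(3,1,1,1)$ we have $\nrd(u+v+w)=6$, so we may normalize $u+v+w$ to be
a fixed generator of~$J$.  Let $t(J)$ be the number of admissible sets
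$\{u,v,w\}$ with that sum.  It depends only on the orbit of~$J$, and the
number of lines is $120\,t(J)$.  If $u=1$, then $v$ and $w$ lie among the
$20$ elements of~$\cI^1$ of reduced trace~$1$.  The pure parts of these are
the vertices of a regular dodecahedron.  The condition $\nrd(v-w)=1$ says
that two vertices make an angle with cosine~$1/3$, and each vertex has six
such partners.  So there are $120\cdot20\cdot6/6=2400$ admissible sets in
all.  Each~$J$ has $120$ generators of norm~$6$, whence
\[
 20\cdot120\,t_{20}+30\cdot120\,t_{30}=2400
\]
for the values of~$t$ on the two orbits.  Therefore $t_{20}=1$ and
$t_{30}=0$.
\end{proof}

\begin{proposition}[the two remaining classes]\label{prop:A5}
One has $|\Aut(L_{45})|\le103\,680$ and $|\Aut(L_{165})|\le27\,371\,520$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $r_i=e_i-e_{i+1}$, for which
$h(r_i,\widehat x)=x_i-x_{i+1}$.  For $i\ge2$, the number~$k_i$ counts the
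root lines with $x_1=\cdots=x_{i-1}$ and $\nrd(x_{i-1}-x_i)=1$.  The three
shapes contribute
\[
\begin{array}{c|ccccc}
 &k_1&k_2&k_3&k_4&k_5\\ \hline
 (u,-u,0,0,0,0)&15&8&3&2&1\\
 (0,0,u,u,v,v)&30&24&6&0&0\\
 (0,0,0,u,v,w)&120&96&18&6&0.
\end{array}
\]
The factor~$s$ is the order of the stabilizer of~$J$.  The bounds are
$4\cdot45\cdot32\cdot9\cdot2$ and $6\cdot165\cdot128\cdot27\cdot8$.
\end{proof}

\section{Mass saturation and the root systems}\label{sec:saturation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The six reduced lattices have different numbers of roots, so they are
pairwise nonisometric.  Take them in the order of the table.  By
Propositions~\ref{prop:neighbors}, \ref{prop:25}, and~\ref{prop:A5}, their
total mass is at least
\begin{align*}
 &\frac1{230\,400}+\frac1{38\,880}+\frac1{103\,680}+\frac1{300\,000}
  +\frac1{2\,949\,120}+\frac1{27\,371\,520}\\
 &\quad=\frac{2\,376\,000+14\,080\,000+5\,280\,000+1\,824\,768
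   +185\,625+20\,000}{547\,430\,400\,000}\\
 &\quad=\frac{23\,766\,393}{547\,430\,400\,000}.
\end{align*}
This is $\mu_5$, by \eqref{eq:mu}.  Hence all six bounds are attained and
there is no other reduced class.  Proposition~\ref{prop:rank4} and the
results for $n\le3$ give the four classes that are not reduced.  The reduced
classes are indecomposable because $\mu_1=\mu_2=0$.

An even unimodular lattice of dimension~$40$ and minimum~$4$ has $39\,600$
minimal vectors \cite[Ch.~7]{CS}.  By \eqref{eq:trace4},
$2r_L(2)+r_L(\alpha)=39\,600$, which gives the remaining column of the
table.
\end{proof}

\begin{remark}[an independent check]
The Siegel--Weil formula \eqref{eq:SW} below was not used in the proof.  It
predicts $\sum_{\cG_5}\rho(L)/|\Aut(L)|=(1+4^9)\Mass_4/120$.  For our ten
classes both sides equal $348\,727\,561\,325/229\,920\,768\,000\,000$.
\end{remark}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)--(5)} in
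Theorem~\ref{thm:threshold}]
The roots of each reduced lattice constructed above span its space, and
the same holds for $\cI$ and~$\LT$.  For $n\le2$ there is one class.  For
$n=3$, $4$, and~$5$, the values of~$\rho$ given by \eqref{eq:rho} are
\[
 375,\,315;\qquad 740,\,320,\,180,\,180;\qquad
 1225,\,445,\,185,\,185,\,165,\,85,\,50,\,45,\,30,\,25.
\]
Both ties are resolved by the orthogonality counts in
Proposition~\ref{prop:rank4}.  All these invariants depend only on the set
of roots, and Galois conjugation preserves them.
\end{proof}

\section{Beyond rank five}\label{sec:beyond}

\subsection{Two lattices with root system \texorpdfstring{$D_6$}{D6}}

Let $R=\{x\in\cI^6:\sum x_i\in2\cI\}$.  Its root lines are represented by
the $e_i\pm e_j$, which generate it.  Its dual consists of the vectors $y/2$
with $y\in\cI^6$ and all $y_i$ congruent modulo~$2$.  For $c\in\cI/2\cI$
with $\trd c=1$, put
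\[
 \Lambda_c=\Bigl\{y/2\in R^\#:\sum y_i\equiv2cy_1\bmod4\cI\Bigr\}.
\]

\begin{proposition}[a conjugate pair]\label{prop:D6}
Suppose that $\nrd c\in\F_4\setminus\F_2$.  Then $\Lambda_c$ is a reduced
unimodular lattice with the same roots as~$R$, and it is not isometric to
its Galois conjugate $\Lambda_{\gamma(c)}$.
\end{proposition}

\begin{proof}
Write $y_i=y_1+2t_i$.  The defining congruence becomes
$\sum t_i\equiv(c+1)y_1\pmod2$, and so
\[
 \sum\nrd y_i\equiv6\nrd y_1+2(\trd c+2)\nrd y_1\equiv0\pmod4.
\]
Thus $\Lambda_c$ is integral.  It is unimodular, since
$[\Lambda_c:R]=256$ and $[R^\#:R]=256^2$.  A vector of $R^\#\setminus\cI^6$
has $\nm N\ge6/4$, and $\Lambda_c\cap\cI^6=R$.  Hence $\Lambda_c$ is
reduced.

A root $y/2\notin R$ has six nonzero coordinates and
$\sum\Tr\nrd y_i=16$.  Some $y_j$ therefore lies in~$\cI^1$, and we may
take $y_j=1$.  A coordinate $1+2t\ne\pm1$ has reduced norm
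$2\nrd t+2\nrd(t+1)-1$.  This has trace at least~$6$, with equality only if
$t$ and $t+1$ lie in~$\cI^1$.  So exactly one coordinate differs
from~$\pm1$, and equality holds for it.  The defining congruence now gives
$c\equiv t$ or $t+1\pmod2$.  Then $\nrd c=1$, contrary to the hypothesis.

An isometry $\Lambda_c\to\Lambda_{\gamma(c)}$ would preserve~$R$.  It would
also preserve~$\cI^6$, which is generated by the norm-$1$ vectors
of~$R^\#$.  It would thus be monomial with entries $\pm u$ for a single
$u\in\cI^1$.  Permutations fix~$c$, a sign change replaces $c$ by $c+1$, and
left multiplication by~$u$ replaces $c$ by $ucu^{-1}$.  All of these
preserve $\nrd c$, whereas $\gamma$ does not.
\end{proof}

For $n\ge6$, the conjugate lattices $\cI^{n-6}\perp\Lambda_c$ and
$\cI^{n-6}\perp\Lambda_{\gamma(c)}$ have the same roots and are not
isometric.  So (4) and (5) in Theorem~\ref{thm:threshold} fail.

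\subsection{Avoiding roots in ranks six and seven}

Let $M$ be integral with $2M^\#\subset M$.  Modulo~$2$, the form~$h$ is
nondegenerate on $M/2M^\#$.  By Section~\ref{sec:morita} it defines a
symplectic $\F_4$-space $V(M)$.  For $x\in M$ let $\Pi(x)\subset V(M)$ be
the span of the two columns of~$x$.  It does not change when $x$ is
multiplied by a unit of~$\cI$, and it is totally isotropic if $x$ is a root.

\begin{lemma}[gluing modulo $2$]\label{lem:avoid}
Let $M_1$ and $M_2$ be as above, with $\dim V(M_i)=2d$.  Assume that
$\Pi(x)$ is a plane for every root~$x$ of~$M_1$, and that the roots of~$M_i$
give at most $s_i$ subspaces $\Pi(x)$.  Suppose that $d=2$ and $s_1s_2<85$,
or that $d=3$ and $s_1s_2<23\,205$.  Then $M_1\perp M_2$ has a
sublattice~$L$ such that
\begin{enumerate}
\item $L$ is unimodular for the form $h/2$;
\item $L\cap M_i=2M_i^\#$;
\item $L$ contains no vector $(x\tau^k,y\tau^l)$ with $x$ and $y$ roots.
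\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $85$ and $23\,205$ count the totally isotropic planes, on which
the symplectic group is transitive.  A random isometry
$g\colon V(M_1)\to V(M_2)$ therefore matches, on average, fewer than one
pair of the given subspaces.  Choose $g$ matching none, and let $L$ be the
preimage of its graph.  For $h/2$, the dual of $2M_1^\#\perp2M_2^\#$ is
$M_1\perp M_2$, and the graph is a Lagrangian.  This proves~(1).  Assertions
(2) and~(3) follow from the choice of~$L$ and~$g$.
\end{proof}

\begin{proposition}[rank $6$]\label{prop:six}
The genus $\cG_6$ contains a lattice without roots.
\end{proposition}

\begin{proof}
Put $H_0=H\cap K^3$, so that $H=H_0\otimes_{\cO}\cI$.  Then
$V(H)=W\otimes\F_4^2$, where $W=H_0/2H_0^\#\cong\F_4^2$.  By
Lemma~\ref{lem:H}, every root line contains some $r\in H_0$, and
$r/2\notin H^\#$.  Thus $\Pi(r)=\ell\otimes\F_4^2$ for one of the five
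lines $\ell\subset W$.  Since $5\cdot5<85$, Lemma~\ref{lem:avoid} applies
with $M_1=M_2=H$.

A vector of~$L$ with one nonzero component has norm $2N(y)$ for some
$y\in H^\#$, and $\nm{2N(y)}>2$.  A root $(x,y)$ with two nonzero components
would have $N(x)+N(y)=4$.  This forces $\nm{N(x)}=\nm{N(y)}=2$, contrary
to~(3).
\end{proof}

\begin{proposition}[rank $7$]\label{prop:seven}
The genus $\cG_7$ contains a lattice with no vector of norm $1$, $2$,
or~$\alpha$.
\end{proposition}

\begin{proof}
Let $r=e_1-e_2\in L_{165}$ and $M=L_{165}\cap r^\perp$.  The root~$r$ is
primitive, so $M$ has determinant~$2$ and $M^\#$ is the orthogonal
projection of $L_{165}$.  Lemma~\ref{lem:A5roots} gives
$\rho(M)=6+6+24=36$.  By Theorem~\ref{thm:main}, $M$ has no vector of
norm~$\alpha$.

We claim that
\begin{equation}\label{eq:Mdual}
 2N(y)\notin\{1,\,2,\,\alpha\}\qquad(y\in M^\#).
\end{equation}
Let $y$ be the projection of $v\in L_{165}$ and put $b=\nrd h(r,v)$.  Then
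$2N(y)=2N(v)-b$.  Adding a multiple of~$r$ to~$v$ changes $h(r,v)$
arbitrarily within its class modulo~$2$.  Invertible classes have
representatives in $\tau^k\cI^1$ with $|k|\le1$, and classes of rank~$1$
have representatives of norm~$2$.  So we may assume
$b\in\{0,1,2,\tau^{\pm2}\}$.  If \eqref{eq:Mdual} fails, then
$b\equiv2N(y)\pmod2$ leaves
\[
 (N(v),b)\in\{(1,1),\,(1,0),\,(2,2),\,(2,\tau^{-2})\}.
\]
But $L_{165}$ is reduced, and Lemma~\ref{lem:A5roots} shows that
$b\in\{0,1,4\}$ when $v$ is a root.  This proves the claim.

Both $V(\LT)$ and $V(M)$ have dimension~$6$.  If a root~$x$ of~$\LT$ had
proportional columns, it would lie in $\LT\pi$ for some $\pi\in\cI$ of
norm~$2$, and $x\pi^{-1}$ would have norm~$1$.  Hence $\Pi(x)$ is a plane.
As $315\cdot36=11\,340<23\,205$, Lemma~\ref{lem:avoid} applies to $\LT$
and~$M$.

Suppose that $(x,y)\in L$ has norm $a\in\{1,2,\alpha\}$, so that
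$N(x)+N(y)=2a$.  The case $x=0$ is excluded by \eqref{eq:Mdual}.  If $y=0$,
then $x\in2\LT$ and $\nm a\ge4$, which is false.  Otherwise $\nm{N(x)}$ and
$\nm{N(y)}$ are at least~$2$ and have sum at most $2\sqrt5$, so both are
less than~$3$.  Since $r_M(\alpha)=0$, we get $N(y)=2\tau^{2l}$.  Then
$N(x)$ is divisible by~$2$, so $N(x)=2\tau^{2k}$.  This contradicts~(3).
\end{proof}

\subsection{The genus average}

For $n\ge2$, the Siegel--Weil formula \cite{Weil} identifies the mean theta
series of~$\cG_n$ with the Eisenstein series of weight~$2n$; compare
\cite[\S3.3]{Hoehn}.  In terms of coefficients,
\begin{equation}\label{eq:SW}
 \frac1{\Mass_n}\sum_{[L]\in\cG_n}\frac{r_L(a)}{|\Aut(L)|}
 =\frac4{\zeta_K(1-2n)}\sum_{\mathfrak a\mid a}|\cO/\mathfrak a|^{2n-1}.
\end{equation}

\begin{proposition}[rank at least $8$]\label{prop:eight}
For $n\ge8$, the lattices with no vector of norm $1$, $2$, or~$\alpha$ carry
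more than $0.92$ of the mass of~$\cG_n$.  For $n=8$ they form more than
$10^{16}$ classes.
\end{proposition}

\begin{proof}
Here $\pi$ denotes the circle constant.  The functional equation and
$\zeta_K(2n)>1$ give
\[
 \zeta_K(1-2n)>Z_n:=\frac{4\cdot5^{2n-1/2}\,((2n-1)!)^2}{(2\pi)^{4n}}.
\]
One has $Z_6>4.85\cdot10^4$, $Z_7>1.89\cdot10^7$, $Z_8>1.34\cdot10^{10}$,
and $Z_{n+1}>25Z_n$ for $n\ge8$.  By \eqref{eq:SW}, the nonnegative integer
$(r_L(1)+r_L(2)+r_L(\alpha))/120$ has mean less than
\[
 \frac{3+4^{2n-1}+5^{2n-1}}{30\,Z_n}<0.08\qquad(n\ge8).
\]
This proves the first assertion.  The second follows because
$\Mass_8>4^{-3}Z_6Z_7Z_8\Mass_5>8\cdot10^{15}$, while each class has mass at
most~$1/2$.
\end{proof}

Propositions~\ref{prop:six}, \ref{prop:seven}, and~\ref{prop:eight} show
that (2) and~(3) in Theorem~\ref{thm:threshold} fail for every $n\ge6$.
This completes the proof of that theorem.

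\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
For $n\le2$ the single class is extremal.  For $3\le n\le5$ extremal means
reduced, and these classes have been counted.  For $n=7$ and~$8$, apply
\eqref{eq:trace4} to Propositions~\ref{prop:seven} and~\ref{prop:eight}.

For $n=6$ we use Nebe's even unimodular lattice $P_{48n}$ of minimum~$6$
\cite[Theorem~5.3]{NebeCyclo}.  It is invariant under a central product of
$\SL_2(13)$ and $\SL_2(5)$, in which the second factor spans a copy of~$D$.
Since $\cI^1$ spans $\cI$ over~$\Z$, the lattice is an $\cI$-module of
rank~$6$.  Its bilinear form is $\cI^1$-invariant, so it is the trace form
of a unique Hermitian form.  The Hermitian dual coincides with the
$\Z$-dual, and hence this module belongs to~$\cG_6$.
\end{proof}

\begin{problem}[the next genus]
The mass of $\cG_6$ is about $0.527$, and by Proposition~\ref{prop:D6} a
classification needs invariants beyond the roots.  What is its class
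number?  Is Nebe's lattice its only extremal class, up to Galois
conjugation?
\end{problem}

\end{document}
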